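\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Var}{Var}


\begin{document}

\title{A Four-Vertex Theorem for the Renormalisation\\ of Sparse Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
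\maketitle

\begin{abstract}
We take an arbitrary sparse graph, divide its vertices at random into $N$ blocks of equal size, and join two blocks when some edge runs between them. We work on the scale where the renormalised graph has an edge density strictly between $0$ and $1$, and we identify all universality classes in total variation. Two graphs become indistinguishable if and only if, for each of the nine connected graphs $F$ with two, three or four vertices, their numbers of copies of $F$ differ by $o(N^{v(F)/2})$. Thus, the transformation has three relevant variables and six marginal variables, while everything else, including dimension, connectivity and community structure, is irrelevant. We also show that the renormalised graph is asymptotically an exponential random graph whose Hamiltonian involves at most four vertices at a time. The initial graph may be deterministic. Its degrees must have bounded moments and be $o(\log N)$, and the latter condition is optimal. For inhomogeneous random graphs with a bounded connection function we deduce the exact number of renormalisation steps that is needed to reach the Erd\H{o}s--R\'enyi random graph.
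\end{abstract}

\section{Introduction and main results}

This paper determines which properties of a \emph{sparse network} can still be detected after its vertices have been aggregated. The answer is a list of \emph{nine subgraph counts}. Section~\ref{ss.bm} explains the question and reviews earlier work. Sections~\ref{ss.model}--\ref{ss.map} introduce the graphs and the transformation. The results are stated in Section~\ref{ss.theorems} and discussed in Section~\ref{ss.discussion}. Section~\ref{ss.outline} describes how the proofs are organised.

\subsection{Background and motivation}
\label{ss.bm}

\paragraph{Renormalisation of networks.}
Many networks are observed only after their vertices have been merged into larger units (see \cite{GGPS} for a review). Under the \emph{greedy rule}, two units are linked as soon as two of their members are. Garuccio, Lalli and Garlaschelli \cite{GLG} found the random graphs with independent edges whose form is preserved by this rule. Avena, Garlaschelli, Hazra and den Hollander \cite{AGHH} proved that these fixed points are attractors. Suitably diluted inhomogeneous random graphs approach the Erd\H{o}s--R\'enyi random graph in a light-tailed regime, and a random graph with stable weights in a heavy-tailed regime.

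\paragraph{Relevant and irrelevant variables.}
The question that motivates \cite{AGHH} is which microscopic properties of a network are irrelevant for its aggregated version and for the processes that run on it. The attractor theorems do not settle this question, for two reasons. First, they need edges that are independent given i.i.d.\ weights, which excludes lattices, sparse clustered graphs and any single observed network. Second, they measure distance by relative entropy \emph{per pair of vertices}, which may vanish for graphs that are easy to tell apart. In fact, we will see that in this sense all the graphs considered below approach the Erd\H{o}s--R\'enyi random graph. A property is irrelevant for every observable and every process only when it has no effect in \emph{total variation}.

\paragraph{Earlier work.}
Greedy aggregation of an Erd\H{o}s--R\'enyi random graph is studied in \cite{KPR}. Levin and Chandrasekaran \cite{LC} develop a limit theory for random quotients of arbitrary weighted graphs, in which edge weights are added and the number of blocks is fixed. Comparisons in total variation are available for graphs with independent edges \cite{J10}, and between the Erd\H{o}s--R\'enyi random graph and several latent-variable models. The closest to our setting is the random intersection graph, a union of independently placed cliques, for which the threshold was found by Brennan, Bresler and Nagaraj \cite{BBN}. See also \cite{FSS}, and \cite{BDER} for random geometric graphs. In these comparisons one of the two laws is a product measure. Here both laws are in general singular with respect to the Erd\H{o}s--R\'enyi law, and the initial graph need not split into independent pieces.

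\subsection{Model}
\label{ss.model}

Let $G=(V,E)$ be a deterministic simple graph with $n$ vertices, $M$ edges, degrees $(d_v)_{v\in V}$ and maximal degree $D$. Let $N$ be a divisor of $n$. We consider sequences of such graphs with $N\to\infty$, and assume that
\[
(\bigstar)\qquad
\begin{aligned}
&\liminf M/N^2>0, &&\qquad \sum_{v\in V}d_v^{\,j}=O(N^2)\quad\text{for every } j\in\N,\\
&D=o(\log N), &&\qquad n\leq N^{O(1)}.
\end{aligned}
\]
In particular, $M\asymp N^2$, which is the scale where the aggregated graph has a non-trivial edge density. By the Cauchy--Schwarz inequality, there are $\asymp N^2$ non-isolated vertices. The second condition says that their degrees have bounded moments. The last condition only limits the number of isolated vertices. Every sequence of connected graphs with bounded degrees satisfies $(\bigstar)$ for $N\asymp\sqrt n$. Random graphs are included by conditioning on them.

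\subsection{Renormalisation}
\label{ss.map}

Put $k=n/N$. Let $\pi\colon V\to[N]$ be uniformly distributed on the maps that take every value $k$ times. We call $\pi(v)$ the \emph{label} of $v$. A \emph{pair} is an unordered pair $e=\{I,J\}$ of labels, where $I=J$ is allowed and represents a loop. The \emph{renormalised graph} is the set of pairs
\[
H=\pi(G)=\big\{\{\pi(u),\pi(v)\}\colon\,uv\in E\big\},
\]
and its law is denoted by $\mu_G$. If $n=m^L$ and $k=m^\ell$, then $H$ is the graph $G^{(\ell)}$ of \cite{AGHH}, obtained from $\ell$ greedy aggregations into groups of size $m$, after the vertices of $G$ have been put in random order. For exchangeable random graphs, such as those of \cite{AGHH}, the random order has no effect.

For a graph $F$ with $v(F)$ vertices, let $\inj(F,G)$ be the number of injective homomorphisms from $F$ to $G$. Let $\cF$ be the set of connected simple graphs with two, three or four vertices. It consists of the edge, the path $P_3$, the triangle $K_3$, the path $P_4$, the star $K_{1,3}$, the cycle $C_4$, and the three connected graphs on four vertices that contain a triangle. For two graphs $G,G'$ with $n$ vertices, put
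\[
\delta=\delta(G,G')=\max_{F\in\cF}\ \frac{|\inj(F,G)-\inj(F,G')|}{N^{v(F)/2}}.
\]

\subsection{Main theorems}
\label{ss.theorems}

\paragraph{Universality classes.}
Write $\dtv$ for the total variation distance.

\begin{theorem}{\bf [Four-vertex theorem]}
\label{thm1}
Suppose that $G$ and $G'$ have the same number of vertices and satisfy $(\bigstar)$. Then there is a $C<\infty$ such that
\[
\dtv(\mu_G,\mu_{G'})\leq C\delta+N^{-1/2+o(1)}.
\]
Moreover,
\[
\dtv(\mu_G,\mu_{G'})\to0\iff\delta\to0,\qquad\qquad
\dtv(\mu_G,\mu_{G'})\to1\iff\delta\to\infty.
\]
\end{theorem}

The second theorem describes the laws that occur.

\begin{theorem}{\bf [Effective Hamiltonian]}
\label{thm2}
Suppose that $G$ satisfies $(\bigstar)$. Then there are real numbers $\theta_0$ and $\theta_F$, depending on $G$ and $N$, such that
\[
\log\mu_G(H)-\theta_0-\sum_{F\colon v(F)\leq4}\theta_F\,\inj(F,H)\longrightarrow0\qquad\text{in $\mu_G$-probability}.
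\]
The graphs $F$ in the sum may be disconnected and may have loops.
\end{theorem}

\begin{proposition}{\bf [Optimality of the degree bound]}
\label{prop.sharp}
For every $\varepsilon>0$ there are $G,G'$ that satisfy $(\bigstar)$ with $D=o(\log N)$ replaced by $D\leq\varepsilon\log N$, and for which $\delta\to0$ and $\dtv(\mu_G,\mu_{G'})\to1$.
\end{proposition}

\paragraph{Approach to the fixed points.}
Let $\mu_{n,M}$ be the law of the renormalisation of the uniform random graph with $n$ vertices and $M$ edges.

\begin{corollary}{\bf [Graphs that renormalise like a uniform random graph]}
\label{cor1}
Suppose that $G$ satisfies $(\bigstar)$, and put $d=2M/n$. Then $\dtv(\mu_G,\mu_{n,M})\to0$ if and only if
\[
\begin{gathered}
\inj(P_3,G)=nd^2+o(N^{3/2}),\qquad \inj(K_3,G)=o(N^{3/2}),\\
\inj(P_4,G)=nd^3+o(N^2),\qquad \inj(K_{1,3},G)=nd^3+o(N^2),\qquad \inj(C_4,G)=o(N^2).
\end{gathered}
\]
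\end{corollary}

Next consider the diluted model of \cite{AGHH}, without microscopic self-loops. There are $n=m^L$ vertices with i.i.d.\ weights $X_i$, and distinct vertices $i,j$ are joined independently with probability $1-\exp[-m^{-2\ell}g(X_i,X_j)]$. We take $g\geq0$ symmetric and bounded, with $\bar g=\EE[g(X_1,X_2)]>0$, and put $h(x)=\EE[g(x,X_1)]$. The law of $G^{(\ell)}$ is averaged over the weights. For constant $g$ it is an Erd\H{o}s--R\'enyi law.

\begin{corollary}{\bf [Inhomogeneous random graphs]}
\label{cor2}
Let $L\to\infty$ with $\frac12L-O(1)\leq\ell\leq(1-\varepsilon)L$ for some $\varepsilon>0$.
\begin{enumerate}
\item[(i)] If two models have the same values of
\[
\bar g,\qquad \EE[h(X_1)^2],\qquad \EE[h(X_1)^3],\qquad \EE[h(X_1)g(X_1,X_2)h(X_2)],
\]
then the total variation distance between their laws of $G^{(\ell)}$ tends to $0$.
\item[(ii)] If $2\ell-L\to\infty$, then the first two values suffice. In particular, every model becomes indistinguishable from the invariant model with connection function $xy/\bar g$ and weights $h(X_i)$.
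\item[(iii)] Suppose that $h(X_1)$ is not a.s.\ constant. The distance to the Erd\H{o}s--R\'enyi model $g\equiv\bar g$ tends to $0$ if $5\ell-3L\to\infty$, and tends to $1$ if $5\ell-3L\to-\infty$.
\end{enumerate}
\end{corollary}

\subsection{Discussion and open problems}
\label{ss.discussion}

{\bf 1.}
Subgraph counts are at most of order $N^2$, and Theorem~\ref{thm1} says that a count on $v$ vertices is seen with resolution $N^{v/2}$. Hence $v\leq3$ is \emph{relevant}, $v=4$ is \emph{marginal}, and $v\geq5$ is \emph{irrelevant}. In the language of network science, the relevant variables are the mean degree, the variance of the degrees and the clustering coefficient. The marginal variables are the skewness of the degrees, the assortativity and the densities of the four cyclic motifs on four vertices. A change of order $N^2$ in the marginal counts alone keeps the distance away from both $0$ and $1$. The name of the theorem alludes to the four moment theorem for random matrices \cite{TV}.

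\medskip\noindent
{\bf 2.}
All cubic graphs of girth at least five on $n$ vertices have the same nine counts. Thus, a honeycomb torus, an expander of large girth and a disjoint union of Petersen graphs cannot be told apart after renormalisation by any test. Markov kernels do not increase total variation. The same therefore holds after further aggregation, and jointly with any random walk, epidemic or spin system that is run on $H$.

\medskip\noindent
{\bf 3.}
For every $G$ that satisfies $(\bigstar)$, the relative entropy of $\mu_G$ with respect to the Erd\H{o}s--R\'enyi law with the same marginals is $O(N)$, and so is $O(1/N)$ per pair (see Section~\ref{ss.proof1}). Theorem~\ref{thm1} resolves this single attractor into a nine-parameter family.

\medskip\noindent
{\bf 4.}
Renormalised measures need not have a reasonable Hamiltonian \cite{vEFS}, and truncating the Hamiltonian is usually an uncontrolled approximation. Theorem~\ref{thm2} says that here the truncation at four vertices gives the probability of a typical outcome up to a factor $1+o(1)$. It makes no claim about atypical outcomes.

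\medskip\noindent
{\bf 5.}
Three cases remain open. The first is that of graphs with hubs, which includes the heavy-tailed regime of \cite{AGHH}. The example behind Proposition~\ref{prop.sharp} shows that dense subgraphs must then be controlled. The second is the earlier part of the flow, where $N^2\gg M$ and we expect more counts to be relevant. The third is that of blocks chosen according to the geometry of $G$.

\subsection{Outline of the remainder}
\label{ss.outline}

We reveal the pairs of $H$ one at a time. Since there are $\asymp N^2$ pairs, we need each conditional probability up to an error $o(1/N)$. Section~\ref{s.renor} develops three tools for this. Section~\ref{s.proofs} uses them to show that the conditional probability is a linear regression on finitely many subgraph counts of $H$, compares the regression coefficients for $G$ and $G'$, and deduces the results. Appendix~\ref{App} contains a cluster expansion.

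Several ingredients are adapted from elsewhere. Centred subgraph counts come from \cite{J94,BDER}, switchings from \cite{MW}, and the cluster expansion from \cite{PT} (see also \cite{BCKL}). Section~\ref{ss.exp} is in the spirit of asymptotic expansions in Stein's method \cite{B}.

\section{Renormalisation transformation}
\label{s.renor}

Section~\ref{ss.corr} estimates the correlations of finitely many pairs. Section~\ref{ss.smooth} shows that the greedy rule makes $\mu_G$ smooth. Section~\ref{ss.exp} converts multiplication by a local function into a difference operator.

Throughout, $(\bigstar)$ holds for $G$ and $G'$, and a prime refers to $G'$. We put $\bar\delta=\delta+N^{-1/2}$. Constants $c,C$ may change from line to line. A quantity is \emph{negligible} if it is $O(N^{-p})$ for every $p$. For a set $B$ of pairs, $V(B)$ is the set of labels that it touches. When a set $\cR$ of labels, called \emph{roots}, has been specified, the \emph{order} of $B$ is $\ord(B)=|V(B)\setminus\cR|$.

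\subsection{Correlations}
\label{ss.corr}

Let $v^*(B)$ be $|V(B)|$ plus the number of loops in $B$. Define $\kappa$ by M\"obius inversion from
\[
\log\PP(H\cap A=\emptyset)=\sum_{\emptyset\neq B\subset A}\kappa(B).
\]
The following lemma is proved in Appendix~\ref{App}.

\begin{lemma}
\label{lem.kappa}
Let $B$ be a non-empty set of pairs of bounded size.
\begin{enumerate}
\item[(i)] $\kappa(B)=O(N^{2-v^*(B)})$. Up to $O(1/N)$, $\kappa(\{e\})$ equals $-M/N^2$ for loops and $-2M/N^2$ for other pairs.
\item[(ii)] $\kappa'(B)-\kappa(B)=O(\bar\delta N^{-v^*(B)/2})$.
\item[(iii)] If $B$ is a copy of $F\in\cF$ and $v=v(F)$, then
\[
\kappa'(B)-\kappa(B)=(-1)^{|B|}N^{-v}\big[\inj(F,G')-\inj(F,G)\big]+O\big(\bar\delta N^{-(v+1)/2}\big).
\]
\end{enumerate}
\end{lemma}

In particular, $q_e=\PP(e\notin H)$ is bounded away from $0$ and $1$. Unless stated otherwise, we assume from now on that
\begin{equation}
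\label{eq.M}
M'-M=O(N),
\end{equation}
and we use the \emph{same} variables for $G$ and $G'$, namely,
\[
\chi_e=q_e^{-1}1_{\{e\notin H\}}-1,\qquad \chi_A=\prod_{e\in A}\chi_e.
\]
Note that $\chi_e^2$ is an affine function of $\chi_e$. Put $\psi(B)=\ee^{\kappa(B)}-1$ for $|B|\geq2$ and $\psi(\{e\})=q_e^{-1}\ee^{\kappa(\{e\})}-1$, and define $\psi'$ likewise from $\kappa'$. Then $\EE\prod_{e\in A}(1+\chi_e)=\prod_{\emptyset\neq B\subset A}(1+\psi(B))$. By inclusion--exclusion,
\begin{equation}
\label{eq.cover}
\EE[\chi_A]=\sum_{\mathcal B}\prod_{B\in\mathcal B}\psi(B),
\end{equation}
and similarly for $\EE'$. The sum runs over the \emph{covers} of $A$, i.e., the families of distinct non-empty sets with union $A$. With $w(B)=\max\{v^*(B)-2,1\}$, Lemma~\ref{lem.kappa} and \eqref{eq.M} give
\begin{equation}
\label{eq.psi}
\psi(B),\,\psi'(B)=O(N^{-w(B)}),\qquad \psi'(B)-\psi(B)=O(\bar\delta N^{-v^*(B)/2}).
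\end{equation}
To estimate $\EE'[\chi_A]-\EE[\chi_A]$ we telescope each product in \eqref{eq.cover}. Each resulting term has one factor $\psi'-\psi$, and we call the corresponding member of the cover \emph{special}.

For a graph $F$ without isolated vertices, possibly with loops, let $t_F$ be the average of $\chi_B$ over all copies $B$ of $F$ on $[N]$.

\begin{lemma}
\label{lem.test}
For every connected $F$, the variance of $t_F$ is $O(N^{-v(F)})$ under both laws. Moreover,
\[
c\delta-C/N\leq\max_{F\in\cF}N^{v(F)/2}\,\big|\EE'[t_F]-\EE[t_F]\big|\leq C\bar\delta.
\]
\end{lemma}

\begin{proof}
Put $v=v(F)$. Two independent uniform copies $B_1,B_2$ share $i$ labels with probability $O(N^{-i})$. It suffices to show that the covariance of $\chi_{B_1}$ and $\chi_{B_2}$ is then $O(N^{i-v})$. We use that $|V(B)|-1\leq2w(B)$ for every $B$.

Let $i\geq1$. The product $\chi_{B_1}\chi_{B_2}$ is a bounded combination of $\chi_A$ with $A\supset B_1\triangle B_2$. Every cover of such an $A$ connects each of the $2(v-i)$ unshared labels to a shared label, so that $\sum_B(|V(B)|-1)\geq2(v-i)$. Hence $\EE[\chi_{B_1}\chi_{B_2}]=O(N^{i-v})$. In the same way, $\EE[\chi_{B_1}]\EE[\chi_{B_2}]=O(N^{1-v})$. For $i=0$, only covers with a member that meets both $B_1$ and $B_2$ contribute to the covariance. These connect all $2v$ labels, so that $2\sum_Bw(B)\geq2v-1$, and hence $\sum_Bw(B)\geq v$.

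For $F\in\cF$, put $y_F=N^{-v/2}[\inj(F,G')-\inj(F,G)]$. By Lemma~\ref{lem.kappa}(iii), the cover with one member contributes $\pm y_F+O(\bar\delta N^{-1/2})$ to $N^{v/2}(\EE'[t_F]-\EE[t_F])$. By \eqref{eq.psi}, all other terms contribute $O(\bar\delta N^{-1/2})$, except when $v=4$ and the special member is a single pair. These terms contribute $O(|y_{K_2}|+\bar\delta N^{-1/2})$. The system is therefore triangular, and the second claim follows.
\end{proof}

Order the pairs $\{I,J\}$, $J\leq I$, lexicographically in $(I,J)$. Fix $e=\{I,J\}$, take $I,J$ as roots, and call the set of pairs that precede $e$ the \emph{past}. The past is invariant under the group $\mathfrak S$ of permutations of the two intervals $\{1,\ldots,J-1\}$ and $\{J+1,\ldots,I-1\}$. Let $\Omega$ be the collection of $\mathfrak S$-orbits of subsets of the past of order at most $2$, including the empty set. The size of $\Omega$ is bounded. For $\omega,\omega_1,\omega_2\in\Omega$, define
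\[
P_\omega=|\omega|^{-1/2}\sum_{B\in\omega}\chi_B,\qquad
\Sigma_{\omega_1\omega_2}=\EE[P_{\omega_1}P_{\omega_2}],\qquad
\beta_\omega=\EE[\chi_eP_\omega].
\]

\begin{lemma}
\label{lem.gram}
The following hold uniformly in $e$, with (i) and (ii) valid under both laws.
\begin{enumerate}
\item[(i)] Every moment of $P_\omega$ is bounded.
\item[(ii)] $\Sigma_{\omega_1\omega_2}=O(N^{-1/2})$ if exactly one of $\omega_1,\omega_2$ has order $1$. Moreover, $\beta_\omega=O(N^{-1/2})$ if $\omega$ has order $1$, and $\beta_\omega=O(N^{-1})$ otherwise.
\item[(iii)] $\beta'-\beta=O(\bar\delta/N)$ and $\Sigma'-\Sigma=O(\bar\delta)$. If $\omega_2$ has order $1$, then $(\Sigma'-\Sigma)_{\omega_1\omega_2}=O(\bar\delta N^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $B_1\in\omega_1,\ldots,B_p\in\omega_p$. Call a non-root label \emph{private} if exactly one $B_i$ touches it, and let $a$ be the number of private labels. Up to constants, $|\omega_i|$ is the product of the lengths of the intervals in which the non-root labels of $B_i$ range. Hence the number of tuples with a given $a$, divided by $\prod_i|\omega_i|^{1/2}$, is $O(N^{a/2})$.

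The product $\prod_i\chi_{B_i}$ is a bounded combination of $\chi_A$, where $A\subset\bigcup_iB_i$ touches every private label. A member $B$ of a cover of $A$ touches at most $2w(B)$ private labels. Indeed, this is immediate unless $B$ has three labels and no loops. In that case $B$ is connected, and three private labels would all belong to the same $B_i$, which has order at most $2$. Therefore $\EE\prod_i\chi_{B_i}=O(N^{-\lceil a/2\rceil})$. This proves (i). It also proves the first part of (ii), where $a$ is odd.

Let $p=2$. A term in $\EE'[\chi_A]-\EE[\chi_A]$ with special member $B_*$ is $O(\bar\delta N^{-s/2})$, where $s=v^*(B_*)+2\sum_{B\neq B_*}w(B)\geq a$. Hence $\Sigma'-\Sigma=O(\bar\delta)$. Suppose that $\omega_2$ has order $1$ and $s=a$. Then $B_*$ has no loops and touches only private labels. Every pair in $B_2$ is a loop or touches a root, so $B_*$ is the pair that joins the two non-root labels of $B_1$. But then $a=3$ while $s$ is even, a contradiction. Thus $s\geq a+1$, which proves the last part of (iii).

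Finally, let $B\in\omega$ have order $j$, and put $A=B\cup\{e\}$. Then $\beta_\omega=|\omega|^{1/2}\EE[\chi_A]$, with $|\omega|=O(N^j)$ and $v^*(A)\geq j+2$. The cover $\{A\}$ contributes $O(N^{-\max\{j,1\}})$ to $\EE[\chi_A]$, and $O(\bar\delta N^{-1-j/2})$ to $\EE'[\chi_A]-\EE[\chi_A]$. The other covers contribute $O(N^{-2})$ and $O(\bar\delta N^{-2})$, respectively. This proves the claims about $\beta$.
\end{proof}

\subsection{Smoothing}
\label{ss.smooth}

For a function $f$ of graphs on $[N]$, put
\[
\nabla_ef(H)=f(H\cup\{e\})-f(H),\qquad \nabla_B=\prod_{e\in B}\nabla_e.
\]
These operators commute, and $\nabla_e^2=-\nabla_e$.

Think of each block as consisting of $k$ \emph{slots}, and of $\pi$ as induced by a uniform bijection from $V$ to the slots. Fix a set $\cR$ of roots of bounded size. A \emph{diagram} $\sd$ consists of:
\begin{itemize}
\item a spanning subgraph $G^-$ of $G$ from which $O(\log^2N)$ edges are missing;
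\item at most $\log N$ \emph{pinned} vertices, each of which is conditioned to occupy a prescribed slot with label in $\cR$;
\item a multigraph $\Gamma$ with $O(D)$ edges, possibly with loops but without isolated vertices, each vertex of which is a root, an unpinned vertex of $G$, or a \emph{dummy}.
\end{itemize}
The \emph{order} of $\sd$ is the number of non-root vertices of $\Gamma$, and is required to be bounded. Extend $\pi$ by putting $\pi(I)=I$ for roots and giving the dummies independent uniform labels. The value of the diagram is
\[
\sd(f)=\langle G^-,\Gamma\rangle=\EE\Big[\Big(\prod_{xy\in\Gamma}\nabla_{\{\pi(x),\pi(y)\}}f\Big)\big(\pi(G^-)\big)\ \Big|\ \text{pins}\Big].
\]
Estimates will be uniform in $\sd$ once the implied constants above are fixed. For every edge $xy$ of $G^-$,
\begin{equation}
\label{eq.del}
\langle G^-,\Gamma\rangle=\langle G^--xy,\Gamma\rangle+\langle G^--xy,\Gamma+xy\rangle,
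\end{equation}
where a pinned vertex that enters $\Gamma$ is replaced by its label.

\begin{lemma}
\label{lem.smooth}
\begin{enumerate}
\item[(i)] There is a negligible $\varepsilon_N$ such that, for all $f$ and all coefficients $(c_B)$ supported on sets of bounded size,
\[
\Big|\sum_Bc_B\,\EE[\nabla_Bf(H)]\Big|\leq C\|c\|_2\,\big(\|f(H)\|_2+\varepsilon_N\|f\|_\infty\big).
\]
\item[(ii)] A diagram of order $b$ satisfies $|\sd(f)|\leq N^{-b/2+o(1)}\|f\|_\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under the greedy rule, a positive fraction of the edges of $G$ is hidden behind other edges. We use this to add a single pair to $H$ by exchanging two labels.

For (i) there are no pins, $\Gamma$ is empty and $G^-=G$. For (ii), let $u_1,\ldots,u_s$ be the vertices of $G$ in $\Gamma$, and apply \eqref{eq.del} to all edges at these vertices. This produces $2^{O(D)}=N^{o(1)}$ terms, in which $u_1,\ldots,u_s$ are isolated in $G^-$. The multigraph $\Gamma$ may have gained vertices, but still has $O(D)$ edges. We fix one such term, and write $H=\pi(G^-)$.

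\medskip\noindent
\emph{Step 1: Mask and groups.}
Since $\sum_vd_v^2=O(N^2)$, at least half of the non-isolated vertices have a bounded number of vertices within distance $2$. Among them, greedily choose $\lfloor cN^2\rfloor$ \emph{centres} at mutual distance at least $3$. Their stars are disjoint and of bounded size, and for small $c$ cover at most $n/10$ vertices. Discard the $O(\log^2N)$ stars that contain a pinned vertex, a vertex of $\Gamma$ or an endpoint of a missing edge. In the star of each remaining centre $v$, distinguish one leaf, and denote its label by $J_v$.

Split the centres into three parts of about equal size. The first part defines the \emph{mask} $H_0\subset H$, which consists of the pairs $\{\pi(v),J_v\}$ with $v$ in this part. Given $1\leq j\leq\log N$, take from the second part $j$ disjoint groups of $\rho N$ centres each, with $\rho\asymp N/j$. Take from the third part $s$ disjoint groups of size $\asymp N^2$, and add $u_i$ to the $i$-th of them. Let $\cG$ be generated by the labels of all vertices outside the groups and the multiset of labels in each group. Given $\cG$, the labels are arranged uniformly within each group, independently for different groups.

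For a centre $v$, let $\cI_v$ be the set of labels $K$ such that $\{K,\pi(x)\}\in H_0$ for every leaf $x$ of $v$. Define $\cJ_v$ in the same way with the distinguished leaf left out. Both sets are $\cG$-measurable. Orient every pair as $e=(J,I)$. Two distinct centres $(v,v')$ in a group of the second part form an \emph{$e$-swap} if
\[
J_v=J,\qquad \pi(v')=I,\qquad I\in\cJ_v\cap\cI_{v'},\qquad \pi(v)\in\cI_v\cap\cI_{v'}.
\]
Write $\pi^{vv'}$ for $\pi$ with the labels of $v$ and $v'$ exchanged. For an $e$-swap this exchange turns $H$ into $H\cup\{e\}$. A centre $v'$ in the group of $u_i$ is a \emph{partner} of $u_i$ if $\pi(u_i),\pi(v')\in\cI_{v'}$. Exchanging the labels of $u_i$ and a partner leaves $H$ unchanged.

\medskip\noindent
\emph{Step 2: There are many swaps and partners.}
We claim that, outside an event of negligible probability, every group of the second part contains at least $z=c\rho^2$ $e$-swaps for every $e$, and every $u_i$ has at least $cN^2$ partners. Here $c$ does not depend on $j$.

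Reveal the labels in the stars one by one. Up to a negligible event, no block receives more than $k/2$ of these vertices and the pins. As long as this holds, the next label takes every value with probability at least $1/(2N)$. We may therefore couple in such a way that each vertex is, independently with probability $\frac12$, \emph{fresh}, meaning that it receives an independent uniform label. Take a Poisson subsample of the edges of the first part with two fresh ends. This shows that, up to a negligible event, $H_0$ contains a graph in which all pairs are present independently with probability at least $c$, independently of the other fresh labels.

Fix $e=(J,I)$ and scan the stars of a group. In the first half of the group, retain $v$ if its star is fresh, $J_v=J$, and all other labels of the star differ from each other, from $I,J$ and from those retained earlier. In the second half do the same, with the requirement $\pi(v')=I$ in place of $J_v=J$. Stop when $\lfloor c\rho\rfloor$ centres of each kind have been retained. For small $c$ at most $N/2$ labels are used, so each trial succeeds with probability at least a constant times $1/N$. Hence the scan fails with negligible probability. For retained centres, $(v,v')$ is an $e$-swap when $H_0$ contains three bounded sets of pairs: one determined by $v$, one by $v'$, and one by both. All these sets are disjoint. Three applications of the Chernoff bound give the claim for swaps.

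Similarly, for all labels $I,K$, a scan of the second kind that also avoids $K$ finds $cN$ centres $v'$ in the group of $u_i$ with $\pi(v')=I$ and $I,K\in\cI_{v'}$. Summing over $I$, we get the claim for partners.

From now on we discard a $\cG$-measurable event of negligible probability. We may then assume that the claim fails with negligible conditional probability given $\cG$, and that in every group $R$ each label occurs at most $2|R|/N$ times as $\pi(v)$ and at most $2|R|/N$ times as $J_v$. Steps 3--6 are conditional on $\cG$.

\medskip\noindent
\emph{Step 3: Integration by parts.}
Fix a group of the second part, and condition on the labels in all other groups. Let $Z_e(\pi)$ be the maximum of $z$ and the number of $e$-swaps in the group. Put
\[
Y_e=\sum_{v,v'}\frac{1\{(v,v')\text{ is an $e$-swap for }\pi^{vv'}\}}{Z_e(\pi^{vv'})},\qquad W_e=Y_e-\EE[Y_e].
\]
These variables do not depend on the other groups. Since $\pi\mapsto\pi^{vv'}$ preserves the measure, $\EE[f(H)Y_e]$ equals $\EE[f(H\cup\{e\})]$ up to a negligible multiple of $\|f\|_\infty$. Also $\EE[Y_e]\leq1$, with a negligible defect. Hence $\EE|W_e|\leq2$ and, up to a negligible multiple of $\|f\|_\infty$,
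\begin{equation}
\label{eq.ibp}
\EE[\nabla_ef(H)]=\EE[f(H)W_e].
\end{equation}

\medskip\noindent
\emph{Step 4: Covariance of the weights.}
We show that, for all real $(c_e)$,
\begin{equation}
\label{eq.fisher}
\EE\Big[\Big(\sum_ec_eW_e\Big)^2\Big]\leq Cj\,\|c\|_2^2.
\end{equation}
Let $x,y$ be independent uniform members of the group. The random transposition walk on $r$ objects has spectral gap $2/r$ \cite{DS}. Hence the left-hand side is at most $\rho N$ times the mean square of the change in $\sum_ec_eY_e$ under $\pi\mapsto\pi^{xy}$.

Let $\nu_e$ be the number of $v$ in the group with $(J_v,\pi(v))=e$. Only these $v$ contribute to $Y_e$. We have $\EE[\nu_e\nu_{e'}]\leq C\rho^2/N^2+C(\rho/N)1_{\{e=e'\}}$, and so, for every set $\mathcal L$ of pairs,
\begin{equation}
\label{eq.nu}
\EE\Big[\Big(\sum_{e\in\mathcal L}\nu_e|c_e|\Big)^2\Big]\leq C\Big(\frac{|\mathcal L|\rho^2}{N^2}+\frac\rho N\Big)\sum_{e\in\mathcal L}c_e^2.
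\end{equation}
There are three types of terms $(v,v')$.
\begin{itemize}
\item $v\in\{x,y\}$. These terms change $Y_e$ by $O(\rho N/z)=O(N/\rho)$, and only when $J\in\{J_x,J_y\}$ and $I\in\{\pi(x),\pi(y)\}$. This concerns at most four pairs, and a given pair with probability $O(N^{-2})$.
\item $v\notin\{x,y\}$ and $v'\in\{x,y\}$. These terms change $Y_e$ by $O(\nu_e/\rho^2)$. Apply \eqref{eq.nu} to the set of all pairs.
\item $v,v'\notin\{x,y\}$. The indicator does not change. The denominator changes by $O(\rho)$, and only when $J\in\{J_x,J_y\}$ or $I\in\{\pi(x),\pi(y)\}$. So these terms change $Y_e$ by $O(\nu_eN/\rho^2)$, on at most two rows and two columns of the array of pairs. Given $\pi$, each row or column is concerned with probability $O(1/N)$. Apply \eqref{eq.nu} to each row and column.
\end{itemize}
Each type contributes $O(\rho^{-2}\|c\|_2^2)$ to the mean square. Since $N/\rho\asymp j$, this proves \eqref{eq.fisher}.

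\medskip\noindent
\emph{Step 5: Higher differences.}
Let $(c_B)$ be supported on sets of size $j$. Spread $c_B$ evenly over the $j!$ orderings $(e_1,\ldots,e_j)$ of $B$, and apply \eqref{eq.ibp} to $e_i$ with the $i$-th group. The $j$ vectors of weights are independent. By \eqref{eq.fisher}, the resulting total weight has second moment at most $(Cj)^j\|c\|_2^2/j!\leq C^j\|c\|_2^2$. Hence
\begin{equation}
\label{eq.high}
\Big|\sum_{|B|=j}c_B\,\EE[\nabla_Bf(H)]\Big|\leq C^j\|c\|_2\|f(H)\|_2+\varepsilon_NC^j\|c\|_1\|f\|_\infty,
\end{equation}
with $\varepsilon_N$ negligible. This also holds conditionally on the labels in the groups of the third part, and is trivial for $j=0$. For bounded $j$ we have $\|c\|_1\leq N^{O(1)}\|c\|_2$, and (i) follows by averaging over $\cG$.

\medskip\noindent
\emph{Step 6: Proof of (ii).}
Use the change of variables of Step 3 with partners in place of swaps. Up to a negligible error, it replaces the label of $u_i$ in $\Gamma$ by a sum over the labels of its partners, each with a weight at most $C/N^2$, and leaves $H$ unchanged. Every label receives a total weight at most $C/N$, and the weights depend only on $\cG$ and the group of $u_i$. Do this for every $i$, and average over the dummies.

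The operator in the diagram becomes $\sum_Bc_B\nabla_B$ with $|B|=O(D)$ and $\|c\|_1\leq C$, where $c$ does not depend on the labels of the centres in the second part. The $b$ labels over which we have summed all lie in $V(B)$, so $|c_B|\leq(CD/N)^b$. Hence $\|c\|_2\leq N^{-b/2+o(1)}$. Apply \eqref{eq.high} for each $j=O(D)$, and use that $C^j=N^{o(1)}$.
\end{proof}

\subsection{Expansion}
\label{ss.exp}

Call an operator $T=\sum_Bc_B\nabla_B$ \emph{admissible} for the roots $\cR$ if $c$ is supported on sets of bounded order and $|c_B|\leq N^{-\ord(B)+o(1)}$.

\begin{lemma}
\label{lem.exp}
Fix $p$, and let $\cR$ have bounded size. For every bounded function $\phi$ of the pairs inside $\cR$ there is an admissible $T$ such that
\[
\big|\EE[\phi(H)f(H)]-\EE[Tf(H)]\big|\leq N^{-p}\|f\|_\infty\qquad\text{for all }f.
\]
\end{lemma}

\begin{proof}
We first prove, by induction on $j\geq0$, that for every diagram $\sd$ of order $b$ there is an admissible $T$ with
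\begin{equation}
\label{eq.ind}
\big|\sd(f)-\EE[Tf(H)]\big|\leq N^{-(b+j)/2+o(1)}\|f\|_\infty\qquad\text{for all }f.
\end{equation}
For $j=0$, take $T=0$ and use Lemma~\ref{lem.smooth}(ii).

Call a diagram \emph{final} if $G^-=G$, there are no pins, and $\Gamma$ contains only roots and dummies. Its value is exactly $\EE[Tf(H)]$ with $T$ admissible, because the dummies hit $i$ given labels with probability $O(N^{-i})$. Call a \emph{remainder} any linear combination of diagrams of order at least $b+1$ with total absolute weight $N^{o(1)}$, plus any linear combination of diagrams of order at least $b-1$ with total absolute weight $N^{-2+o(1)}$. It suffices to write $\sd$ as a sum of $N^{o(1)}$ final diagrams and a remainder. Indeed, the induction hypothesis applied to the remainder then gives \eqref{eq.ind} for $j+1$.

Call a vertex of $G$ \emph{marked} if it is pinned or belongs to $\Gamma$. If $x$ or $y$ is unmarked, then the last term in \eqref{eq.del} has a higher order. Hence:
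\begin{itemize}
\item[$(\sharp)$] Up to a remainder, we may delete or restore $O(\log^2N)$ edges of $G$ that each have an unmarked endpoint.
\end{itemize}

\noindent
\emph{Isolating the marked vertices.}
The edges between two pinned vertices are mapped to a fixed set of pairs inside $\cR$. We delete them and compensate by the product of $1+\nabla_e$ over this set, which gives a bounded number of diagrams. To the other $O(D)$ edges between two marked vertices we apply \eqref{eq.del}, which gives $N^{o(1)}$ diagrams. These all have order $b$. We delete the remaining edges at marked vertices by $(\sharp)$. We may thus assume that all marked vertices are isolated in $G^-$.

\medskip\noindent
\emph{Releasing a marked vertex.}
Let $u$ be marked, and let $\sd_v$ be the diagram in which $v$ takes over the role of $u$, with the same $G^-$. If $u$ is unpinned, then the average of $\sd_v$ over $v\in V$ is the diagram in which $u$ is replaced by a dummy, because all blocks have the same size. If $u$ is pinned, then the average of $\sd_v$ over all $v$ except the other pinned vertices is the diagram without this pin, because the occupant of the slot is uniformly distributed. In both cases the average has order $b$.

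If $v$ is unmarked, then so are its neighbours in $G^-$. By $(\sharp)$ we may delete the edges at $v$ in both $\sd$ and $\sd_v$. After that $u$ and $v$ are both isolated, and the two values agree by symmetry. So $\sd-\sd_v$ is a remainder. The marked $v$ have total weight $O(n^{-1}\log N)\leq N^{-2+o(1)}$ in the average, and for them $\sd_v$ has order at least $b-1$. Hence, up to a remainder, $\sd$ equals a diagram with one marked vertex fewer.

Repeat this until no vertex is marked, and then restore the missing edges by $(\sharp)$. The result is a final diagram, which completes the induction.

\medskip\noindent
\emph{From $\phi$ to pins.}
For $S\subset V$ and $\tau\colon S\to\cR$, put
\[
a(S,\tau)=\sum_{S'\subset S}(-1)^{|S\setminus S'|}\phi\big(\tau(G[S'])\big),
\qquad\text{so that}\qquad
\phi(H)=\sum_{S,\tau}a(S,\tau)\,1_{\{\pi|_S=\tau\}}.
\]
We have $|a(S,\tau)|\leq C2^{|S|}$ and $\PP(\pi|_S=\tau)\leq(2/N)^{|S|}$. Moreover, $a(S,\tau)=0$ when $G[S]$ has an isolated vertex. The number of connected sets of $i\geq2$ vertices is at most $M(2\ee D)^{i-2}$. Splitting $S$ into components, we get, for every fixed $t\geq1$,
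\[
\sum_{S,\tau}t^{|S|}\,|a(S,\tau)|\,\PP(\pi|_S=\tau)
\leq C\exp\Big[M\sum_{i\geq2}(2\ee D)^{i-2}\Big(\frac{4t|\cR|}{N}\Big)^i\Big]=O(1).
\]
So the sets with $|S|>\log N$ have a negligible total weight, and the others have a bounded total weight. For the latter, $\EE[f(H)\mid\pi|_S=\tau]$ is a diagram of order $0$. Apply \eqref{eq.ind} with $j>2p$.
\end{proof}

\section{Proof of the main theorems}
\label{s.proofs}

Section~\ref{ss.cond} identifies the conditional probabilities. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{ss.proof1} and~\ref{ss.proof2}, and the remaining statements in Section~\ref{ss.proof3}.

\subsection{Conditional probabilities}
\label{ss.cond}

Let $\xi_e$ be the conditional expectation of $\chi_e$ given the restriction of $H$ to the past of $e$. The conditional probability that $e$ is absent is $q_e(1+\xi_e)$. Let $U_e$ be the orthogonal projection of $\xi_e$ in $L^2(\mu_G)$ onto the span of $\{P_\omega\}_{\omega\in\Omega}$.

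\begin{lemma}
\label{lem.reg}
Uniformly in $e$, the matrix $\Sigma$ has a bounded inverse and
\[
\|\xi_e-U_e\|_2\leq N^{-3/2+o(1)}.
\]
The same holds for $\Sigma'$, $\xi'_e$, $U'_e$ in $L^2(\mu_{G'})$.
\end{lemma}

\begin{proof}
The proof is identical for $G$ and $G'$. For $\omega\in\Omega$, define the linear functional
\[
\Lambda_\omega(f)=|\omega|^{-1/2}\sum_{B\in\omega}\EE[\nabla_Bf(H)].
\]
By Lemma~\ref{lem.smooth}(i),
\begin{equation}
\label{eq.Lambda}
|\Lambda_\omega(f)|\leq C\big(\|f\|_2+\varepsilon_N\|f\|_\infty\big).
\end{equation}
Since $\|P_\omega\|_2=O(1)$ and $\|P_\omega\|_\infty=O(N^{\ord(\omega)/2})$, the matrix $\Lambda_{\omega_1}(P_{\omega_2})$ is bounded. It is triangular when the orbits are ordered by their number of pairs, because $\nabla_B\chi_A=0$ unless $B\subset A$. Its diagonal entries are $(-1)^{|B|}\EE\prod_{e'\in B}(1+\chi_{e'})=\pm1+O(1/N)$. Hence this matrix and its principal submatrices have bounded inverses. Together with \eqref{eq.Lambda} this gives $\|\alpha\|_2\leq C\|\sum_\omega\alpha_\omega P_\omega\|_2$ for all $\alpha$, which is the first claim.

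Say that $\phi$ is \emph{represented} by $(c_B)$ if, for all functions $f$ of the past,
\[
\EE[\phi f]=\sum_Bc_B\,\EE[\nabla_Bf]+O(N^{-10})\|f\|_\infty.
\]
Write $\|c\|_{(b)}$ for the $\ell^2$-norm of the coefficients of order $b$. By Lemma~\ref{lem.exp}, $\chi_e$ has a representation with $\|c\|_{(b)}\leq N^{-b/2+o(1)}$. For $\omega$ of order $j$, apply Lemma~\ref{lem.exp} to each $\chi_A$, $A\in\omega$, with $V(A)$ added to the roots. This represents $P_\omega$ with
\[
|c_B|\leq|\omega|^{-1/2}\sum_in_i(B)\,N^{i-b+o(1)},\qquad b=\ord(B),
\]
where $n_i(B)$ is the number of $A\in\omega$ that share exactly $i$ non-root labels with $B$. We have $n_i(B)=O(N^{j-i})$ and $\sum_{\ord(B)=b}n_i(B)=O(|\omega|N^{b-i})$. Hence $\|c\|_{(b)}\leq N^{(j-b)/2+o(1)}$. In all these representations we may drop the sets $B$ that are not contained in the past, and average the coefficients over $\mathfrak S$. This does not increase the norms, and turns the part of order $b\leq2$ into a linear combination of the $\Lambda_\omega$ of order $b$.

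We now construct, for $j=-1,0,1,2$, a linear combination $U^{(j)}$ of the $P_\omega$ such that
\[
\|\xi_e-U^{(j)}\|_2\leq N^{-(j+1)/2+o(1)},
\]
in which the coefficient of $P_\omega$ is at most $N^{-\ord(\omega)/2+o(1)}$ in absolute value. The latter implies that $\|U^{(j)}\|_\infty\leq N^{o(1)}$. Start with $U^{(-1)}=0$. Given $U^{(j-1)}$, use \eqref{eq.Lambda} and the bounded inverse to add a combination of the $P_\omega$ of order at most $j$, with coefficients at most $N^{-j/2+o(1)}$, in such a way that $f=\xi_e-U^{(j)}$ satisfies
\[
\Lambda_\omega(f)=0\qquad\text{for all $\omega$ of order at most $j$}.
\]
The function $\chi_e-U^{(j)}$ is represented, up to an error $N^{-10+o(1)}\|f\|_\infty$, by $\mathfrak S$-invariant coefficients with $\|c\|_{(b)}\leq N^{-b/2+o(1)}$. The terms of order at most $j$ vanish on $f$. Applying Lemma~\ref{lem.smooth}(i) to the others, we get
\[
\|f\|_2^2=\EE\big[(\chi_e-U^{(j)})f\big]\leq N^{-(j+1)/2+o(1)}\|f\|_2+N^{-9}.
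\]
This completes the construction. Finally, $\|\xi_e-U_e\|_2\leq\|\xi_e-U^{(2)}\|_2$.
\end{proof}

\subsection{Proof of the four-vertex theorem}
\label{ss.proof1}

\begin{proof}[Proof of Theorem~\ref{thm1}]
\emph{Upper bound.}
Suppose that $\delta$ is bounded, so that \eqref{eq.M} holds. We have $U_e=\sum_\omega\alpha_\omega P_\omega$ with $\Sigma\alpha=\beta$, and $U'_e=\sum_\omega\alpha'_\omega P_\omega$ with $\Sigma'\alpha'=\beta'$. Lemmas~\ref{lem.gram}(ii) and~\ref{lem.reg} give $\alpha=O(N^{-1/2})$. Insert this into the equations indexed by the orbits of even order. The corresponding principal submatrix of the positive definite matrix $\Sigma$ also has a bounded inverse, so
\begin{equation}
\label{eq.alpha}
\alpha_\omega=O(N^{-1/2})\ \text{ if }\ord(\omega)=1,\qquad \alpha_\omega=O(N^{-1})\ \text{ otherwise}.
\end{equation}
By Lemma~\ref{lem.gram}(iii),
\[
\alpha'-\alpha=(\Sigma')^{-1}\big[(\beta'-\beta)-(\Sigma'-\Sigma)\alpha\big]=O(\bar\delta/N).
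\]
By Lemma~\ref{lem.gram}(i), every $L^p$-norm of $U_e$ with $p<\infty$ is $O(N^{-1/2})$ under both laws.

Choose $c>0$ such that $q_e\in[2c,1-2c]$. Let $Q$ be the law under which, given the past, $e$ is absent with probability $q_e(1+U_e)$ truncated to $[c,1-c]$. The truncation changes this number by at most $CU_e^4$. The relative entropy of a Bernoulli law with parameter $x$ with respect to one with parameter $y$ is at most $(x-y)^2/[y(1-y)]$. By the chain rule, the relative entropy $S(\mu_{G'}\mid Q)$ satisfies
\begin{equation}
\label{eq.KL}
S(\mu_{G'}\mid Q)\leq C\sum_e\EE'\big[(\xi'_e-U'_e)^2+(U'_e-U_e)^2+U_e^8\big]\leq C\delta^2+N^{-1+o(1)}.
\end{equation}
The choice $G'=G$ gives $S(\mu_G\mid Q)\leq N^{-1+o(1)}$. Pinsker's inequality and the triangle inequality now give the bound in the theorem for $\delta\leq1$. For $\delta>1$ it is trivial. The Bretagnolle--Huber inequality $\dtv\leq1-\frac12\ee^{-S}$ shows, in addition, that $\dtv(\mu_G,\mu_{G'})$ stays away from $1$ when $\delta$ is bounded.

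\medskip\noindent
\emph{Lower bound.}
By passing to subsequences, we may assume that either $|M'-M|/N\to\infty$ or \eqref{eq.M} holds. In the first case, the expected numbers of non-loop pairs in $H$ differ by much more than $N$, by Lemma~\ref{lem.kappa}(i). The variances are $O(N^2)$, by Lemma~\ref{lem.test} applied to each graph separately. So the distance tends to $1$.

In the second case, Lemma~\ref{lem.test} provides a statistic $N^{v(F)/2}t_F$ with bounded variances whose two means differ by some $y\geq c\delta-C/N$. If $\delta\to\infty$, then the distance tends to $1$ by Chebyshev's inequality. The Cauchy--Schwarz inequality gives $y^2\leq C(1+y^2)\,\dtv(\mu_G,\mu_{G'})$. Hence $\delta\to0$ when the distance tends to $0$.
\end{proof}

The same chain rule bounds the relative entropy of $\mu_G$ with respect to the product of its marginals by $C\sum_e\|\xi_e\|_2^2=O(N)$, as claimed in item 3 of Section~\ref{ss.discussion}.

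\subsection{Proof of the effective Hamiltonian theorem}
\label{ss.proof2}

\begin{proof}[Proof of Theorem~\ref{thm2}]
With $S=S(\mu_G\mid Q)$, we have $\EE|\log\mu_G(H)-\log Q(H)|\leq S+\sqrt{2S}\to0$. Write $\log Q(H)$ as the sum over $e$ of the logarithms of the conditional probabilities, and replace each term by its Taylor polynomial of degree $4$ in $U_e$. The error is at most $C|U_e|^5$, also when the truncation is active, and $\sum_e\EE|U_e|^5=O(N^{-1/2})$. By \eqref{eq.alpha}, the coefficients of $U_e$ in the basis $(\chi_B)$ have a bounded $\ell^1$-norm. Hence, up to $o(1)$ in $L^1$, $\log\mu_G(H)$ is a linear combination of $\chi_B$ with $|V(B)|\leq10$, whose coefficients have $\ell^1$-norm $O(N^2)$. Since $\mu_G$ is invariant under permutations of $[N]$, we may average over these, to get
\[
\log\mu_G(H)=N^2\sum_{v(F)\leq10}\gamma_F\,t_F+o(1)\quad\text{in }L^1,\qquad\gamma_F=O(1),
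\]
where $t_\emptyset=1$.

The product $t_{F_1}t_{F_2}$ equals $(1-O(1/N))\,t_{F_1\sqcup F_2}$ plus a bounded combination of $t_F$ with fewer vertices. By induction, the above sum is a polynomial with bounded coefficients in the $t_F$ with $F$ connected, and hence also in the centred variables $t_F-\EE[t_F]$. By Lemma~\ref{lem.test}, these are $O(N^{-v(F)/2})$ in probability. Monomials that involve five or more vertices in total therefore contribute $O(N^{-1/2})$ in probability. What remains is a permutation-invariant polynomial in the indicators $1_{\{e\in H\}}$ in which every term touches at most four labels. Such a polynomial has the form in the theorem.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.sharp} and the corollaries}
\label{ss.proof3}

\begin{proof}[Proof of Proposition~\ref{prop.sharp}]
Let $n=N^2$, and let $G$ consist of $M=\lfloor aN^2\rfloor$ disjoint edges and isolated vertices, where $8a=\ee^{-3/\varepsilon}$. Obtain $G'$ by adding a clique on $s=\lfloor\varepsilon\log N\rfloor$ isolated vertices. Then $\delta=O(N^{-1}\log^4N)$. Under $\mu_{G'}$ there is a clique of size $s$ with probability tending to $1$. Under $\mu_G$, a given set of $r=\binom s2$ pairs is present with probability at most $(2M)^r(2/N)^{2r}\leq(8a)^r$. So a clique of size $s$ exists with probability at most $N^s(8a)^r\to0$.
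\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor2}]
Here $k=m^\ell$ and $N=m^{L-\ell}$, so that $N/k=O(1)$ and $n\leq N^{O(1)}$. For a connected graph $F$ with $v\geq2$ vertices and $r$ edges, $\EE[\inj(F,G)]=O(n^vk^{-2r})$. This is $O(N^2)$ for trees and $O(1)$ otherwise. Vertex-disjoint copies are independent and overlapping copies form a connected graph, so all variances are $O(N^2)$. Hence, for a tree $F$,
\begin{equation}
\label{eq.tree}
\inj(F,G)=N^2\Big(\frac Nk\Big)^{v-2}\,\EE\Big[\prod_{ij\in F}g(X_i,X_j)\Big]+O_\PP(N).
\end{equation}
The degrees are dominated by binomial random variables with bounded mean, so $(\bigstar)$ holds on events whose probability tends to $1$. For the four trees in $\cF$, the expectations in \eqref{eq.tree} are the four numbers in (i).

The error in \eqref{eq.tree} is below the resolution $N^{v/2}$, except for $v=2$. Combine the central limit theorem given the weights with Hoeffding's central limit theorem for the conditional mean. This shows that $(M-\frac12\bar gN^2)/N$ is asymptotically centred normal with variance $\frac12\bar g+(N/k)\Var h(X_1)$. In (i), in (ii) and in the first part of (iii), the two models have the same asymptotic variance, so they can be coupled with $M'-M=o_\PP(N)$.

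By \eqref{eq.tree}, a mismatch in the trees on four vertices contributes $\asymp(N/k)^2=m^{2(L-2\ell)}$ to $\delta$, and a mismatch in $\EE[h(X_1)^2]$ contributes $\asymp N^{3/2}/k=m^{(3L-5\ell)/2}$. So $\delta\to0$ in probability in these three cases. Theorem~\ref{thm1} and the convexity of $\dtv$ give the claims.

For the second part of (iii), apply Lemma~\ref{lem.test} with $G$ a fixed typical Erd\H{o}s--R\'enyi sample and $G'$ a sample from either model. In both cases $M'-M=O_\PP(N)$. For the Erd\H{o}s--R\'enyi model $\delta$ is tight, and for the other model $\delta\to\infty$ in probability. The same then holds for $\max_{F\in\cF}N^{v(F)/2}|t_F-\EE[t_F]|$, which separates the two laws.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor1}]
Let $G'$ be uniform with $n$ vertices and $M$ edges. With probability arbitrarily close to $1$, it lies between two binomial random graphs with $M\pm O(N)$ expected edges. The computation leading to \eqref{eq.tree} gives $\inj(F,G')=nd^{\,v(F)-1}+O_\PP(N)$ for trees, and $\inj(F,G')=O_\PP(1)$ for other connected graphs. By Theorem~\ref{thm1}, $\mu_{n,M}$ is within $o(1)$ of $\mu_{G'}$ for a typical $G'$. The five conditions say that $\delta(G,G')\to0$, because the counts of the three remaining graphs in $\cF$ are $O(D\inj(K_3,G))$.
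\end{proof}

\appendix

\section{Cluster expansion}
\label{App}

In this appendix we prove Lemma~\ref{lem.kappa}, by the cluster expansion in the canonical ensemble \cite{PT}.

\paragraph{$\blacktriangleright$ Polymers.}
Let $r=|V(B)|$, and consider the $rk$ slots with labels in $V(B)$. Attach to these slots independent uniform vertices $x_i\in V$. For $A\subset B$, let $\varphi_{ij}=-1$ if $x_i=x_j$, or if $x_ix_j\in E$ and the labels of $i,j$ form a pair in $A$. Let $\varphi_{ij}=0$ otherwise. Then
\[
\PP(H\cap A=\emptyset)=\frac{\Xi(A)}{\Xi(\emptyset)},\qquad \Xi(A)=\EE\prod_{i<j}(1+\varphi_{ij}).
\]
A \emph{polymer} is a set $S$ of at least two slots. Its activity is $\zeta_A(S)=\EE\sum_\Gamma\prod_{ij\in\Gamma}\varphi_{ij}$, where $\Gamma$ runs over the connected graphs on $S$. Expanding the product, we see that $\Xi(A)$ is the sum over all families of disjoint polymers of the product of their activities. By the tree-graph inequality \cite{P}, the sum over connected graphs is bounded in absolute value by the sum of $\prod|\varphi_{ij}|$ over trees. Hence
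\[
|\zeta_A(S)|\leq|S|^{|S|-2}\Big(\frac{D+1}n\Big)^{|S|-1}.
\]

\paragraph{$\blacktriangleright$ Convergence.}
With $t=cN/D$ and $c$ small, every slot $i$ satisfies
\[
\sum_{S\ni i}|\zeta_A(S)|\,t^{|S|-1}\ee^{|S|}\leq1.
\]
This is the Koteck\'y--Preiss criterion for the activities $\zeta_A(S)t^{|S|-1}$ (see \cite{KP} and \cite[Chapter 5]{FV}). It implies that $\log\Xi(A)$ is an absolutely convergent sum over \emph{clusters}, i.e., tuples $(S_1,\ldots,S_p)$ of polymers with a connected intersection graph. The weight of a cluster is $\prod_i\zeta_A(S_i)$ times a factor that depends only on the intersection graph and equals $1$ when $p=1$. Call $s=\sum_i(|S_i|-1)$ the \emph{excess} of the cluster. The criterion also implies that the clusters of excess at least $s_0$ contribute at most $rk\,t^{-s_0}$. Since $k\leq N^{O(1)}$, this is smaller than any prescribed power of $N$ for a large constant $s_0$. So we need only consider clusters of bounded excess.

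\paragraph{$\blacktriangleright$ Subgraph counts.}
A cluster of excess $s$ covers at most $s+1$ slots, and there are $O(k^{s+1})$ such clusters. In $\zeta_A(S)$, the vertices $x_i$, $i\in S$, span a connected subgraph of $G$. Therefore $n^{|S|}\zeta_A(S)$ is a linear combination of $\inj(F,G)$ over connected $F$ with $v(F)\leq|S|$, with coefficients that do not depend on $G$. The coefficient of $\inj(K_1,G)=n$ does not depend on $A$ either. The weight of a cluster is thus a bounded combination of monomials
\[
n^{-s}\prod_i\frac{\inj(F_i,G)}n,\qquad v(F_i)\leq|S_i|,
\]
and the monomial in which every $F_i$ equals $K_1$ cancels against $\log\Xi(\emptyset)$.

For connected $F$ with $v(F)\geq2$, count the copies of $F$ from their vertex of largest degree, to get $\inj(F,G)\leq C\sum_vd_v^{\,v(F)-1}=O(N^2)$. Consequently,
\[
|\inj(F,G')-\inj(F,G)|\leq C\bar\delta N^{v(F)/2}
\]
for every such $F$, also when $v(F)\geq5$. Since $n=kN\geq cN^2$, the clusters of excess $s$ contribute $O(N^{1-s})$ to $\log\PP(H\cap A=\emptyset)$, and $O(\bar\delta N^{-(s+1)/2})$ to the difference between $G'$ and $G$.

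The weight of a cluster does not depend on whether $e\in A$, unless the cluster covers two distinct slots whose labels form $e$. So only clusters with $s+1\geq v^*(B)$ survive the M\"obius inversion that defines $\kappa(B)$. This proves (ii) and the first claim in (i). The second claim in (i) is the contribution of excess $1$, which equals $-2M/n^2$ times $\binom k2$ for a loop, and times $k^2$ for any other pair.

For (iii), the clusters with $s+1>v$ contribute $O(\bar\delta N^{-(v+1)/2})$. So do the clusters with $s+1=v$ and $p\geq2$, because they only involve graphs $F_i$ with fewer than $v$ vertices. There remain the $k^v$ single polymers with one slot in each block. Write
\[
\varphi_{ij}=-1_{\{x_i=x_j\}}-1_{\{x_ix_j\in E\}}1_{\{\text{the labels of $i,j$ form a pair in }A\}}.
\]
Since $B$ is connected, the coefficient of $\prod_{e\in B}1_{\{e\in A\}}$ in the activity of such a polymer is $(-1)^{|B|}n^{-v}\inj(F,G)$. This proves (iii). \qed

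\end{document}
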